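\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\A}{\mathcal{A}_1}
\newcommand{\Cb}{\overline{\mathcal{C}}_1}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the $Y_2$-classification of homology cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Massuyeau and Meilhan identified the group of homology cylinders up to $Y_2$-equivalence, over a surface with at most one boundary component, with a space of Y-shaped graphs. They showed that it is detected by the first Johnson homomorphism and the Birman--Craggs homomorphisms. We reprove their theorem, in every genus, with the calculus of clovers reduced to two elementary moves. The loop, slide and symplectic relations become three instances of one relation, attached to a closed surface. Both invariants are read directly from a surgery link.
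\end{abstract}

\maketitle

\section{Introduction}

\subsection{Homology cylinders}
Let $g\ge 0$, and let $\Sigma$ be the oriented surface $\Sigma_{g,1}$ (the \emph{boundary case}) or $\Sigma_g$ (the \emph{closed case}). A \emph{homology cylinder} over $\Sigma$ is a compact oriented cobordism $(M,i^+,i^-)$ from $\Sigma$ to itself, trivial along $\partial\Sigma$, such that $i^+$ and $i^-$ induce one and the same isomorphism in integral homology. Their diffeomorphism classes form a monoid $\mathcal{HC}(\Sigma)$ under stacking, with unit $1_\Sigma=\Sigma\times I$. Mapping cylinders give a homomorphism $C$ from the Torelli group $\T(\Sigma)$ to this monoid.

We write $H=H_1(\Sigma;\Z)$ and $H_{(2)}=H\otimes\Z_2$. The intersection form is $\bullet$, the curves $(x_i,y_i)_{i=1}^g$ form a geometric symplectic basis, and $\omega=\sum_i x_i\wedge y_i$.

\subsection{$Y_k$-equivalence}
Following Goussarov \cite{G} and Habiro \cite{H}, two $3$-manifolds are \emph{$Y_k$-equivalent} if they are related by surgeries on connected clovers with $k$ nodes. A connected clover with one node is a \emph{Y-graph}, and a disjoint union of Y-graphs is a \emph{Y-link}. The following known consequence of a theorem of Habegger is derived in \S4.1.

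\begin{proposition}\label{prop:Y1}
The homology cylinders over $\Sigma$ are exactly the cobordisms $Y_1$-equivalent to $1_\Sigma$. Each of them is the result $(1_\Sigma)_G$ of surgery on a Y-link $G$.
\end{proposition}

Our subject is the monoid $\Cb(\Sigma)=\mathcal{HC}(\Sigma)/Y_2$. It will turn out to be an Abelian group.

\subsection{The Abelianized Torelli group}
Let $\Omega_g$ be the set of quadratic forms $H_{(2)}\to\Z_2$ with polar form $\bullet$. Each $h\in H$ defines a function $\ov h:q\mapsto q(h)$ on $\Omega_g$. Let $B_g^{(d)}$ be the space of polynomials of degree at most $d$ in these functions. Given a basis $(e_i)$ of $H$, the square-free monomials of degree at most $d$ in the $\ov{e_i}$ form a basis of $B_g^{(d)}$. The Arf invariant is $\alpha=\sum_i\ov{x_i}\,\ov{y_i}$.

The rule $\ov{h_1}\,\ov{h_2}\,\ov{h_3}\mapsto h_1\wedge h_2\wedge h_3$ identifies $B_g^{(3)}/B_g^{(2)}$ with $\Lambda^3H_{(2)}$. Put
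\[
J=\Lambda^3H\times_{\Lambda^3H_{(2)}}B_g^{(3)},\qquad
S=J\cap\big((\omega\wedge H)\times\alpha B_g^{(1)}\big).
\]
Johnson \cite{J3} proved that, for $g\geq3$, his homomorphism $\eta_1$ \cite{J2} and the Birman--Craggs homomorphism $\beta$ \cite{BC,J1} induce isomorphisms
\begin{equation}\label{eq:Johnson}
\T_{g,1}/\T_{g,1}'\simeq J,\qquad \T_g/\T_g'\simeq J/S.
\end{equation}
See \cite{BMP} for a recent proof. Both $\eta_1$ and $\beta$ extend to homology cylinders \cite{GL,L}; the definitions are recalled in \S3.

\subsection{Statement of the results}
Consider the Abelian group
\[
P=\{(h,f)\in H\times B_g^{(1)} : f-\ov h\text{ is constant}\},
\]
with elements $s=(0,1)$ and $\hat h=(h,\ov h)$. Let $\A(P)$ be the Abelian group generated by symbols $\Y[z_1,z_2,z_3]$, with $z_i\in P$, which are cyclically invariant, multilinear and antisymmetric, and which satisfy the \emph{slide relation}
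\[
\Y[z,z,z']=\Y[s,z,z'].
\]
Since $f^2=f$ for every Boolean function $f$, there is a homomorphism
\[
\rho:\A(P)\to J,\qquad
\Y[(h_1,f_1),(h_2,f_2),(h_3,f_3)]\mapsto(h_1\wedge h_2\wedge h_3,\ f_1f_2f_3).
\]
The \emph{surgery map} $\psi_1$, constructed in \S2, realizes a symbol by a Y-graph. We prove the two main theorems of Massuyeau and Meilhan \cite{MM}, which establish isomorphisms announced by Habiro \cite{H}.

\begin{theorem}\label{th:boundary}
For $\Sigma=\Sigma_{g,1}$, there is a commutative diagram
\[
\begin{array}{ccccc}
\A(P)&\xrightarrow{\ \psi_1\ }&\Cb(\Sigma_{g,1})&\xleftarrow{\ C\ }&\T_{g,1}/\T_{g,1}'\\[2pt]
&{\scriptstyle\rho}\searrow&\big\downarrow{\scriptstyle(\eta_1,\beta)}&\swarrow{\scriptstyle(\eta_1,\beta)}&\\[2pt]
&&J&&
\end{array}
\]
The three maps of the left triangle are isomorphisms for every $g$. The other two are isomorphisms for $g\ge3$.
\end{theorem}

\begin{theorem}\label{th:closed}
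For $\Sigma=\Sigma_g$, the same statement holds with the groups $\A(P)/\rho^{-1}(S)$, $\Cb(\Sigma_g)$, $\T_g/\T_g'$ and $J/S$.
\end{theorem}

\begin{corollary}\label{cor}
For two homology cylinders over $\Sigma$, the following are equivalent:
\begin{enumerate}
\item[(a)] they are $Y_2$-equivalent;
\item[(b)] all Goussarov--Habiro invariants of degree $1$ agree on them;
\item[(c)] $\eta_1$ and $\beta$ agree on them.
\end{enumerate}
\end{corollary}

The only earlier proof we know is that of \cite{MM}; the result is reviewed in \cite{HM,M2}. We keep its frame, which is to show that $\psi_1$ is onto and that $(\eta_1,\beta)\circ\psi_1=\rho$ is bijective. We also keep its algebraic computation of $\A(P)$. The topology is simplified in three ways.

First, \cite{MM} imports from \cite{GGP} the calculus of clovers modulo higher degree: sliding and twisting edges, cutting leaves, and the group structure of $\Cb(\Sigma)$. We import none of this. What we need follows in a few lines from two exact moves, each a direct handle cancellation.

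Second, \cite{MM} simplifies leaves along Seifert surfaces, treats four kinds of error terms, and proves the loop, slide and symplectic relations by three separate arguments. We use a homomorphism on a group of loops, together with a single relation (Lemma \ref{lem:surface}).

Third, we compute the invariants on a whole Y-link at once, which makes their additivity and $Y_2$-invariance immediate. This replaces the Kirby calculus in a genus $4$ handlebody and the finger moves of \cite{MM}, as well as the appeal to spin Y-surgery \cite{M1}.

Several ingredients are borrowed. The statements of Lemmas \ref{lem:torus} and \ref{lem:sum}, and formula \eqref{eq:cut}, are standard \cite{G,H,GGP}, and so is the link between nodes and punctured tori \cite{H,CT}. Lemma \ref{lem:surface} is proved by the argument that \cite{MM} uses for the symplectic relation; our observation is that, applied to tori, it gives the other relations too. Characteristic sublinks were used for related purposes in \cite{CM,Lw}. Finally, Johnson's theorem \eqref{eq:Johnson} is one of the arrows in the statements. As in \cite{MM} it is quoted, and it is used only for the two arrows leaving the Torelli group.

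\section{Construction of the Surgery Map}

\subsection{Two moves}
We regard clovers as surfaces. Let $R_n$ be an oriented disc with $n$ untwisted bands attached side by side, so that $R_n$ is a disc with $n$ holes. A \emph{basic clover} is an embedded $R_2$, and a Y-graph is an embedded $R_3$. The \emph{leaves} are the curves around the holes, oriented and framed by the surface. Thus a band amounts to a leaf together with its edge.

The surgery link of a basic clover consists of its two leaves, clasped along the edge. That of a Y-graph consists of $0$-framed Borromean rings at the node, each ring being clasped with one leaf. It is unchanged if we permute the bands cyclically or reverse the orientation of the surface. Surgery on a connected clover with two nodes is surgery on the two Y-graphs obtained by breaking each internal edge into a small $0$-framed Hopf link of leaves \cite[Th.~2.4]{GGP}.

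\medskip\noindent
\textbf{Move A} \cite[Prop.~2.2 and Rem.~2.4]{H}. \emph{View the neighborhood $R_2\times I$ of a basic clover as the exterior of two vertical framed strands in $D^2\times I$. Surgery replaces it by the exterior of the pure braid in which one strand circles the other once, the framings being left untwisted.}

\medskip
This has three immediate consequences.
\begin{enumerate}
\item[(A1)] If a leaf is \emph{trivial}, that is, bounds a disc which induces its framing and is otherwise disjoint from the clover, then the surgery has no effect.
\item[(A2)] A crossing change between two strands is a surgery on a basic clover whose leaves are meridians of these strands.
\item[(A3)] Let an embedded $R_{n+1}$ have bands $u_1,\dots,u_n,\ell$, and let $u_1\cdots u_n$ be the band that follows the $u_i$ in turn. The basic clover $(u_1\cdots u_n,\ell)$ has the same effect as the $n$ basic clovers $(u_i,\ell)$, drawn in a suitable order on $n$ parallel copies of $R_{n+1}$. Indeed, circling a bunch of strands is the same braid as circling each of them in turn.
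\end{enumerate}

\medskip\noindent
\textbf{Move B} \cite[Prop.~2.7, move 10]{H}. \emph{Suppose that two edges of a node end in leaves $K_1$ and $K_2$. Without changing the surgery, one can replace the node, these edges and these leaves by a single leaf $\partial T$, framed by $T$. Here $T$ is a once-punctured torus obtained by plumbing the two leaves together along the two edges. Its cores $a,b$ meet once, and $K_1\cup K_2=a^+\cup b$, where $a^+$ is the push-off of $a$ to the positive side and the framings are along $T$.}

\medskip
To see this, note that the third Borromean ring bounds a punctured torus whose cores are meridians of the first two. Slide its bands over the components $K_1$ and $K_2$, and cancel these components against the first two rings. The move takes place in a neighborhood of $T$. It can therefore be read backwards whenever a leaf bounds a punctured torus which induces its framing and is otherwise disjoint from the clover, with any choice of cores and of positive side.

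\begin{lemma}\label{lem:torus}
Let $V$ be a regular neighborhood of a Y-graph $G$, and let $m_i\subset\partial V$ be the meridian of the $i$-th band. Then $V_G$ is a handlebody. In it, $m_i$ bounds a once-punctured torus whose cores are homologous to the other two leaves, pushed to $\partial V$.
\end{lemma}

\begin{proof}
By symmetry, take $i=3$. Move B replaces $G$ by a basic clover $c$ with leaves $\partial T$ and $K_3$, and $V$ is a thickening of the surface $T\cup c$. By Move A, the surgery inserts the mapping cylinder of a diffeomorphism of $c$. So $V_G$ is again a thickened surface with boundary, hence a handlebody.

The surgery link of $c$ consists of $\partial T$ and of a copy $k$ of $K_3$ which pierces $T$ once. Cap $T$ with the surgery disc of $\partial T$, and remove a small disc around the point $T\cap k$. Join the new boundary to $m_3$ by a tube running along $k$ and opening out in the meridian disc of $V$. This is the required torus.
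\end{proof}

In particular, the $m_i$ span the kernel of $H_1(\partial V)\to H_1(V_G)$, as they do for $V$. By Mayer--Vietoris, Y-surgery preserves homology, compatibly with the inclusion of the exterior of $V$.

\subsection{Framed knots and the group $P$}
Let $K\subset1_\Sigma$ be an oriented framed knot of class $h\in H$. Draw it on $\Sigma$ with the blackboard framing and $w$ crossings, and put
\[
t(K)=(h,\ov h+w)\in P.
\]
An embedding $j:1_\Sigma\to S^3$ defines a form $q_j\in\Omega_g$, namely the Seifert form $q_j(h)=\mathrm{lk}(jh,jh^+)$ modulo $2$. It takes $w$ crossing changes to lift a parallel of $K$ entirely above $K$. So the second coordinate $f$ of $t(K)$ satisfies
\begin{equation}\label{eq:framing}
f(q_j)=\text{framing of }j(K)\pmod 2.
\end{equation}
An element $(h,f)$ of $P$ is determined by $h$ and one value of $f$. Hence \eqref{eq:framing} shows that $t$ is well defined, additive under band sums, and invariant under crossing changes. Reversing $K$ changes the sign of $t(K)$, and a full twist adds $s$. In particular, $t$ is onto. The invariant defined in \cite{MM} through the frame bundle also satisfies \eqref{eq:framing}, so it equals $t$.

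\subsection{The surgery map}
For a Y-link $G\subset 1_\Sigma$, let $[G]\in\Cb(\Sigma)$ be the class of $(1_\Sigma)_G$.

\begin{lemma}\label{lem:sum}
For every Y-link, $[G_1\cup\dots\cup G_n]=[G_1]\cdots[G_n]$.
\end{lemma}

\begin{proof}
We can move the $G_r$ into successive layers of $\Sigma\times I$ by isotopies and crossing changes between bands of different components. By (A2), such a crossing change is a surgery on a basic clover $c$, lying outside the neighborhoods of the $G_r$, whose leaves are meridians of the two bands. Perform the Y-surgeries first. By Lemma \ref{lem:torus}, the two leaves of $c$ now bound punctured tori in two different reglued handlebodies. Move B, read backwards twice, turns $c$ into a connected clover with two nodes. So the crossing change is a $Y_2$-equivalence.
\end{proof}

The order of the factors is arbitrary. By Proposition \ref{prop:Y1}, the monoid $\Cb(\Sigma)$ is therefore commutative and generated by the classes of Y-graphs. We write it additively from now on.

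Fix the node and the last two bands of a Y-graph, and let $X$ be their exterior in $1_\Sigma$. Each choice $u$ of a first band completes them to a Y-graph $G_u$. We write $t(u)$ for the value of $t$ on the leaf of $u$.

\begin{lemma}\label{lem:loops}
The monoid $\Cb(\Sigma)$ is a group. The class $[G_u]$ is additive under concatenation of bands, and it depends only on $t(u)$ and on the class of $u$ in $H_1(X)$.
\end{lemma}

\begin{proof}
Apply Move B to the two fixed leaves, so that $G_u$ becomes a basic clover $(u,\partial T)$. By (A1), $[G_u]=0$ if the leaf of $u$ is trivial. If $u$ and $v$ are disjoint bands attached side by side, (A3) splits $(uv,\partial T)$ into $(u,\partial T)$ and $(v,\partial T)$, with two parallel copies of $T$. Move B turns these into disjoint copies of $G_u$ and $G_v$. So, by Lemma \ref{lem:sum},
\begin{equation}\label{eq:cut}
[G_{uv}]=[G_u]+[G_v].
\end{equation}
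A crossing change of $u$ with itself replaces $u$ by $vu$, where the leaf of $v$ is a small meridian of $u$. This leaf is trivial in $G_v$, from which $u$ is absent. Hence $[G_u]$ is unchanged.

Let $\Pi$ be the monoid of bands in $X$ modulo isotopy and self-crossing changes, and let $\sigma\in\Pi$ be the trivial band with one full twist. Changing the crossing of a curl shows that $\sigma^2=1$. Bands with homotopic cores agree in $\Pi$ up to a power of $\sigma$. So $\Pi$ is a group and $\Pi/\la\sigma\ra=\pi_1(X)$. By the above, $u\mapsto[G_u]$ is a homomorphism on $\Pi$. Its values are therefore invertible, and $\Cb(\Sigma)$ is a group.

Finally, if $u$ and $u'$ are homologous in $X$, then $u'u^{-1}$ is a product of commutators times $\sigma^k$. If also $t(u)=t(u')$, then $k$ is even, because $t:\Pi\to P$ is a homomorphism with $t(\sigma)=s\ne0$. Since $\Cb(\Sigma)$ is Abelian, $[G_u]=[G_{u'}]$.
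\end{proof}

By cyclic symmetry, the lemma applies to each band. It shows that changing an edge does not change $[G]$. So $[G]$ depends only on the oriented framed link of leaves, and we denote it by $\la K_1,K_2,K_3\ra$. The lemma also shows that reversing one leaf changes the sign. Reversing the orientation of the whole Y-graph then gives
\begin{equation}\label{eq:AS}
\la K_1,K_2,K_3\ra=\la -K_2,-K_1,-K_3\ra=-\la K_2,K_1,K_3\ra.
\end{equation}

\begin{lemma}[Surface relation]\label{lem:surface}
Let $F$ be a closed connected oriented surface in the interior of $1_\Sigma$. Let $(a_i,b_i)_{i=1}^n$ be a geometric symplectic basis of $F$, framed along $F$. For every oriented framed knot $L$ disjoint from $F$,
\[
\sum_{i=1}^n\la a_i^+,b_i,L\ra=0.
\]
\end{lemma}

\begin{proof}
Take a small disc $\Delta\subset F$, and join $\partial\Delta$ to $L$ by an edge whose interior misses $F$. By (A1), surgery on the resulting basic clover has no effect.

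On the other hand, $F\setminus\mathrm{int}\,\Delta$ is a boundary connected sum of punctured tori $T_i$ with cores $a_i,b_i$. By (A3), the clover splits into $n$ basic clovers $(\partial T_i,L)$, which lie, together with their tori, on disjoint parallel levels. Move B turns them into disjoint Y-graphs with leaves $a_i^+,b_i,L$, up to reversals of orientation that are the same for all $i$. Now apply Lemma \ref{lem:sum}.
\end{proof}

\begin{theorem}\label{th:psi}
There is a surjective homomorphism $\psi_1:\A(P)\to\Cb(\Sigma)$ such that
\[
\psi_1\big(\Y[t(K_1),t(K_2),t(K_3)]\big)=\la K_1,K_2,K_3\ra.
\]
In the closed case, it vanishes on $\sum_i\Y[\hat x_i,\hat y_i,z]$ for every $z\in P$.
\end{theorem}

\begin{proof}
Let $K\cup L$ be an oriented framed link. Let $F$ be the boundary of a thin tubular neighborhood of $K$, with the outside as positive side, and let $b\subset F$ be the longitude given by the framing. For every simple curve $a\subset F$ that meets $b$ once, Lemma \ref{lem:surface} gives
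\begin{equation}\label{eq:torus}
\la a^+,K,L\ra=0.
\end{equation}

First take $a$ to be a meridian. With \eqref{eq:AS}, we find that $[G_u]=0$ whenever the leaf of $u$ is a $0$-framed meridian of $K_2$ or $K_3$. Such bands have $t(u)=0$, and they generate the kernel of $H_1(X)\to H$. So, if $t(u)=t(u')$, we can multiply $u'$ by such bands and their inverses until it is homologous to $u$ in $X$. By Lemma \ref{lem:loops}, $[G_u]$ is therefore a function of $t(u)$ alone, and this function is additive.

Replacing the leaves one at a time, in general position, we see that $\la K_1,K_2,K_3\ra$ depends only on the $t(K_i)$. It is a multilinear, cyclically invariant and antisymmetric function $\psi$ on $P^3$.

Next take $a$ to be the sum of $b$ and a meridian. The framings of $a$ and $K$ in $S^3$ differ by $\pm1$, so $t(a^+)=t(K)+s$. Thus \eqref{eq:torus} reads $\psi(z+s,z,z')=0$, which is the slide relation since $2s=0$. Hence $\psi_1$ is well defined. It is onto because Y-graphs generate $\Cb(\Sigma)$.

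In the closed case, apply Lemma \ref{lem:surface} to $F=\Sigma\times\{1/2\}$ and to a knot $L$ above $F$ with $t(L)=z$. This gives the last assertion.
\end{proof}

\section{The Johnson and Birman--Craggs Homomorphisms of a Y-link}

Throughout this section, $M=(1_\Sigma)_G$ for a Y-link $G=G_1\cup\dots\cup G_n$. The leaves of $G_r$ are $K_1^r,K_2^r,K_3^r$, and $t(K_i^r)=(h_i^r,f_i^r)$. The index $i$ is taken modulo $3$.

\subsection{The first Johnson homomorphism}
Let $\pi=\pi_1(\Sigma)$, with lower central series $(\pi_k)$. The group $\pi_2/\pi_3$ is $\Lambda^2H$ in the boundary case and $\Lambda^2H/\omega$ in the closed case. By Stallings' theorem \cite{S}, the maps $i^\pm$ induce isomorphisms on nilpotent quotients of fundamental groups. So $(i^-)^{-1}i^+$ is an automorphism of $\pi/\pi_3$, defined up to conjugation. It has the form $x\mapsto x\,\theta_M(x)$, where
\[
\theta_M\in\mathrm{Hom}(H,\pi_2/\pi_3)\,/\,\iota(H),\qquad \iota(h)=h\wedge(-).
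\]
Identify $\mathrm{Hom}(H,\Lambda^2H)$ with $H\otimes\Lambda^2H$ by $\bullet$-duality. Embed $\Lambda^3H$ in it by
\[
\nu(h_1\wedge h_2\wedge h_3)=\sum_i h_i\otimes(h_{i+1}\wedge h_{i+2}).
\]
The bracket to the free Lie ring on $H$ kills the image of $\nu$. It sends $\iota(h)$ to $[h,\omega]$, which is non-zero for $h\ne0$. Moreover, $h\otimes\omega=\nu(\omega\wedge h)+\iota(h)$. Hence $\nu$ embeds $\Lambda^3H$ in the boundary case, and $\Lambda^3H/(\omega\wedge H)$ in the closed case, into the group containing $\theta_M$. By definition, $\eta_1(M)=\nu^{-1}(\theta_M)$.

\begin{convention}
The handedness of the clasps, the orientation of the leaves and the sign of the duality $H\simeq H^*$ affect the next formula only through one universal sign. We normalize the duality so that this sign is $+$, in agreement with \cite{MM}.
\end{convention}

\begin{lemma}\label{lem:eta}
The element $\eta_1(M)$ exists and is the class of $\sum_r h_1^r\wedge h_2^r\wedge h_3^r$.
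\end{lemma}

\begin{proof}
Let $E$ be the exterior of thin neighborhoods of the $G_r$, chosen to miss the vertical arc over the base point. For a based loop $x$ in $\Sigma$, the singular annulus $x\times I$ meets these neighborhoods in meridian discs of bands. The algebraic number of discs on the $i$-th band of $G_r$ is $h_i^r\bullet x$, up to a universal sign. So, in $\pi_1(E)$, the loops $i^+(x)$ and $i^-(x)$ differ by a product of conjugates of the meridians $m_i^r$ and their inverses, with these algebraic multiplicities.

By Lemma \ref{lem:torus}, $m_i^r$ is a commutator in $\pi_1(M)$. Modulo $\pi_1(M)_3$, it is central and corresponds to $\pm h_{i+1}^r\wedge h_{i+2}^r$. The sign does not depend on $i$, by cyclic symmetry, nor on $r$. Therefore
\[
\theta_M(x)=\sum_{r,i}(h_i^r\bullet x)\,h_{i+1}^r\wedge h_{i+2}^r.\qedhere
\]
\end{proof}

\subsection{The Birman--Craggs homomorphisms}
For an embedding $j:1_\Sigma\to S^3$, let $S^3(M,j)$ be the homology sphere obtained by replacing $j(1_\Sigma)$ with $M$. Let $R\in 8\Z/16\Z$ denote the Rochlin invariant. One defines $\beta(M)$ by
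\[
\beta(M)(q_j)=R\big(S^3(M,j)\big)/8\in\Z_2.
\]
The forms $q_j$ are all the elements of $\Omega_g$ in the boundary case, and exactly the zeros of $\alpha$ in the closed case \cite{J1}.

\begin{lemma}\label{lem:beta}
The function $\beta(M)$ is well defined and is the restriction of $\sum_r f_1^rf_2^rf_3^r$.
\end{lemma}

\begin{proof}
We use the surgery formula of \cite[App.~C]{KM}. If a homology sphere is obtained by surgery on a framed link $L\subset S^3$, its Rochlin invariant is
\[
\mathrm{sign}(L)-L_0\cdot L_0+8\,\mathrm{Arf}(L_0)\pmod{16}.
\]
Here the dot denotes the linking matrix and $\mathrm{sign}(L)$ its signature. The characteristic sublink $L_0$ is determined by $L_0\cdot K\equiv K\cdot K\pmod2$ for all components $K$ of $L$.

By Move B, $S^3(M,j)$ is obtained by surgery on a link with components $\partial T_r$ and $k_r$. The punctured tori $T_r$ are disjoint, and $T_r$ is pierced once by $k_r$ and by nothing else. So the linking matrix has the form
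$\left(\begin{smallmatrix}0&I\\ I&*\end{smallmatrix}\right)$,
and its signature is $0$.

By \eqref{eq:framing}, the framing of $k_r$ has parity $f_3^r(q_j)$. Hence $L_0$ is the union of those $\partial T_r$ for which $f_3^r(q_j)=1$, and $L_0\cdot L_0=0$. The Arf invariant of $L_0$ is computed on its Seifert surface, the union of the corresponding tori. Each $T_r$ contributes the product of the framings of its two cores, which is $f_1^r(q_j)f_2^r(q_j)$ modulo $2$.
\end{proof}

In the closed case, $\beta(M)$ is regarded as an element of $B_g^{(3)}/\alpha B_g^{(1)}$. This is justified by the following fact from \cite[Lem.~14]{J1}, for which we give a proof valid in every genus.

\begin{lemma}
If $f\in B_g^{(d)}$ vanishes on the zeros of $\alpha$, then $f\in\alpha B_g^{(d-2)}$, where $B_g^{(d)}=0$ for $d<0$.
\end{lemma}

\begin{proof}
We induct on $g$, the case $g=0$ being trivial. Put $x=\ov{x_g}$ and $y=\ov{y_g}$. Write $\alpha=\alpha'+xy$ and $f=f_0+xf_1+yf_2+xyf_3$, where the $f_k$ do not involve $x$ or $y$. After subtracting $\alpha f_3$, we may assume $f_3=0$.

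Where $\alpha'=0$, the hypothesis gives $f_0=f_1=f_2=0$. Where $\alpha'=1$, it gives $f_0+f_1+f_2=0$. So $f_0=f_1+f_2$ and, by induction, $f_k=\alpha'u_k$ with $\deg u_k\le d-3$ for $k=1,2$. Since $xy$ annihilates $1+x$ and $1+y$, we get $f=\alpha\big((1+x)u_1+(1+y)u_2\big)$.
\end{proof}

\subsection{Invariance under $Y_2$-equivalence}
By the definition of $S$, the group $J/S$ embeds in $\Lambda^3H/(\omega\wedge H)\times B_g^{(3)}/\alpha B_g^{(1)}$. Lemmas \ref{lem:eta} and \ref{lem:beta} thus combine into the formula
\begin{equation}\label{eq:main}
(\eta_1,\beta)\big((1_\Sigma)_G\big)=\sum_r\rho\big(\Y[t(K_1^r),t(K_2^r),t(K_3^r)]\big),
\end{equation}
which holds in $J$ in the boundary case and in $J/S$ in the closed case.

\begin{proposition}\label{prop:inv}
The pair $(\eta_1,\beta)$ induces a homomorphism from $\Cb(\Sigma)$ to $J$, respectively $J/S$, and $(\eta_1,\beta)\circ\psi_1=\rho$.
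\end{proposition}

\begin{proof}
By Proposition \ref{prop:Y1}, formula \eqref{eq:main} applies to every homology cylinder. It is additive under stacking.

A connected clover with two nodes in $(1_\Sigma)_G$ can be isotoped off the reglued handlebodies. Surgery on it then adds two Y-graphs to $G$. Each of them has a leaf which is a small $0$-framed unknot, on which $t$ vanishes. So the sum \eqref{eq:main} does not change. The last assertion is the case $n=1$ of \eqref{eq:main}.
\end{proof}

\section{Proof of the Results}

\subsection{$Y_1$-equivalence: proof of Proposition \ref{prop:Y1}}
By the remark following Lemma \ref{lem:torus}, a cobordism $Y_1$-equivalent to $1_\Sigma$ is a homology cylinder. For the converse we quote Habegger's theorem \cite{Ha}, in the form of \cite[Lem.~4.11]{AL}. \emph{Let $N$ and $N'$ be integral homology handlebodies with identified boundaries. If $H_1(\partial N)\to H_1(N)$ and $H_1(\partial N')\to H_1(N')$ have the same kernel, then $N'$ is obtained from $N$ by surgery on a Y-link.}

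A homology cylinder $M$ over $\Sigma_{g,1}$ is a homology handlebody. Its kernel is $\{i^+_*h-i^-_*h : h\in H\}$, the same as for $1_\Sigma$, so the theorem applies. In the closed case, drill out an arc joining $i^+(*)$ to $i^-(*)$. This leaves a homology cylinder over $\Sigma_{g,1}$. Present it by a Y-link, and glue the $2$-handle back. \qed

\subsection{The boundary case: proof of Theorem \ref{th:boundary}}

\begin{lemma}\label{lem:rho}
The map $\rho:\A(P)\to J$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $(e_i)$ be a basis of $H$, so that the $\hat e_i$ and $s$ generate $P$. The slide relation removes any repeated label $\hat e_i$. So $\A(P)$ is generated by
\[
\Y[\hat e_i,\hat e_j,\hat e_k]\ \ (i<j<k),\qquad
\Y[\hat e_i,\hat e_j,s]\ \ (i<j),\qquad
\Y[\hat e_i,s,s],\qquad \Y[s,s,s].
\]
The last three families are killed by $2$. Consider the exact sequence
\[
0\to B_g^{(2)}\to J\to\Lambda^3H\to0.
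\]
The map $\rho$ sends the first family to a lift of a $\Z$-basis of $\Lambda^3H$, and the other three to a $\Z_2$-basis of $B_g^{(2)}$. Hence it is bijective.
\end{proof}

The map $\psi_1$ is onto by Theorem \ref{th:psi}. The composite $(\eta_1,\beta)\circ\psi_1=\rho$ is bijective by Proposition \ref{prop:inv} and Lemma \ref{lem:rho}. So $\psi_1$ and $(\eta_1,\beta)$ are isomorphisms.

Since $\Cb(\Sigma)$ is Abelian, $C$ factors through the Abelianized Torelli group. On mapping cylinders, the definitions of \S3 are those of Johnson, so the right triangle commutes. For $g\ge3$, it follows from \eqref{eq:Johnson} that $C$ is an isomorphism. \qed

\subsection{The closed case: proof of Theorem \ref{th:closed}}
Let $(\omega\wedge h,\alpha f)\in S$, and choose $k\in H$ with $(k,f)\in P$. Membership in $J$ means that $\omega\wedge(h-k)=0$ modulo $2$. If $g\ge2$, this forces $h\equiv k$ modulo $2$. If $g\le1$, then $\Lambda^3H=0$ and we may replace $h$ by $k$. In both cases $z=(h,f)$ lies in $P$, and
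\[
(\omega\wedge h,\alpha f)=\rho\Big(\sum_i\Y[\hat x_i,\hat y_i,z]\Big).
\]
By Lemma \ref{lem:rho} and Theorem \ref{th:psi}, $\psi_1$ therefore vanishes on $\rho^{-1}(S)$. The argument of \S4.2 now applies unchanged to
\[
\A(P)/\rho^{-1}(S)\xrightarrow{\ \psi_1\ }\Cb(\Sigma_g)\xrightarrow{\ (\eta_1,\beta)\ }J/S.
\]
\qed

\subsection{Invariants of degree $1$: proof of Corollary \ref{cor}}
An invariant $v$ with values in an Abelian group has degree at most $1$ if
\[
v(M)-v(M_G)-v(M_{G'})+v(M_{G\cup G'})=0
\]
for all disjoint Y-graphs $G,G'\subset M$. A connected clover with two nodes amounts to such a pair, in which each Y-graph taken alone has a trivial leaf. Then $M_G=M_{G'}=M$, so (a) implies (b). Formula \eqref{eq:main} shows that $(\eta_1,\beta)$ has degree at most $1$, so (b) implies (c). Finally, (c) implies (a) by Theorems \ref{th:boundary} and \ref{th:closed}. \qed

\end{document}
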